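\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fS}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}

\begin{document}

\title{The cycle structure of discrete interval exchanges on a fixed number of points}
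\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A composition of $n$ into $k$ parts, together with a permutation of the parts, defines a permutation of $n$ points. Arnold asked for the statistics of its cycle lengths when $n$ is large and the composition is random. Earlier results concern three parts, or average over $n$. We determine the asymptotic law for each individual large $n$. It is the law of the cylinders of a random square-tiled surface, reweighted by a singular series in $n$. In particular we find the asymptotic probability of a single cycle. The proof renormalizes the rational points of denominator $n$ and uses a separation estimate to show that the resulting points have almost maximal entropy.
\end{abstract}

\maketitle

\section{Introduction}

Fix a permutation $\sigma\in S_k$. Cut $\{1,\dots,n\}$ into $k$ consecutive blocks of lengths $\lambda_1,\dots,\lambda_k\ge1$, and reassemble them so that the $i$-th block comes in position $\sigma(i)$. The resulting permutation $T_\lambda\in S_n$ is called a \emph{discrete interval exchange}. Arnold \cite[Problem 2002-8]{Ar} asked for the statistics of the Young diagram formed by the cycle lengths of $T_\lambda$, when $n$ is large and $\lambda$ is drawn uniformly from
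\[
\Lambda_n=\{\lambda\in\NN^k\mid |\lambda|=n\},\qquad |\lambda|=\lambda_1+\dots+\lambda_k .
\]
His first example was the reversal of three blocks. For it, Pak and Redlich \cite{PR} proved that $T_\lambda$ is an $n$-cycle with probability tending to $6/\pi^2$. For general $\sigma$, Delecroix, Goujard, Zograf and Zorich \cite{DGZZ1,DGZZ2} found the statistics of the bands of parallel cycles when $\lambda$ ranges over a dilated open set, which amounts to an additional average over $n$. In this paper we solve the problem as it was posed, for an individual $n$.

We assume throughout that $\sigma$ is \emph{irreducible}, i.e. it preserves no set $\{1,\dots,j\}$ with $1\le j<k$. Nothing is lost by this: given the total lengths of the irreducible pieces of a general $\sigma$, the pieces are independent instances of the same problem. The map $T_\lambda$ translates the $i$-th block by
\[
(\Omega\lambda)_i=\sum_{\sigma(j)<\sigma(i)}\lambda_j-\sum_{j<i}\lambda_j .
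\]
The matrix $\Omega$ is antisymmetric. Its rank is $2g$, where $g$ is the \emph{genus} of $\sigma$. In genus one, which includes all cases with $k\le3$, the number of cycles is a greatest common divisor and the problem is elementary (see Remark \ref{rem:genusone}). Our subject is the case $g\ge2$.

Let $\cY$ be the disjoint union over $j\geq1$ of the simplices $\cY_j=\{y_1\ge\dots\ge y_j\ge0\mid\sum y_i=1\}$, each with the supremum metric. Let $Y(\lambda)\in\cY$ be the list of cycle lengths of $T_\lambda$ divided by $|\lambda|$. Cycles which travel side by side form bands. The \emph{type} of $\lambda$, defined precisely in Section \ref{sec:rauzy}, records the number of cycles in each band and the way the bands are attached to one another. There are countably many types. To each type $t$ we attach in \eqref{eq:law} an explicit weight $\kappa_t>0$ and an explicit probability measure $\nu_t$ on $\cY$. The dependence on $n$ will be carried by the following local densities.

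\begin{defn}
For a type $t$ and $Q\in\NN$, let $O_{t,Q}\subseteq(\ZZ/Q\ZZ)^k$ be the set of residues of the vectors $\lambda\in\NN^k$ of type $t$. Set
\[
\fS_{t,Q}(n)=Q\cdot\frac{\#\{r\in O_{t,Q}\mid |r|\equiv n\bmod Q\}}{\#O_{t,Q}} .
\]
\end{defn}

We write $\PP_n$ and $\EE_n$ for probability and expectation on $\Lambda_n$.

\begin{thm}\label{thm:main}
Let $\sigma$ be irreducible of genus $g\ge2$.
\begin{enumerate}
\item The limits $\fS_t(n)=\lim_{j\to\infty}\fS_{t,j!}(n)$ exist. Moreover $\sum_t\kappa_t|\fS_{t,j!}(n)-\fS_t(n)|\to0$ as $j\to\infty$, uniformly in $n$.
\item As $n\to\infty$ we have $\sum_t\big|\PP_n(\type(\lambda)=t)-\kappa_t\fS_t(n)\big|\to0$.
\item For every bounded continuous $f:\cY\to\RR$, as $n\to\infty$,
\[
\EE_n f(Y(\lambda))=\sum_t\kappa_t\,\fS_t(n)\,\nu_t(f)+o(1).
\]
\end{enumerate}
\end{thm}

For the event that there is only one cycle, the singular series can be evaluated. Write $\one=(1,\dots,1)$ and
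\[
E(n)=\begin{cases}
\displaystyle\prod_{p>2}(1-p^{-2g})^{-1}\prod_{p>2,\ p\mid n}(1-p^{1-2g}) & \text{if }\one\in\Omega\QQ^k,\\[2mm]
1 & \text{otherwise,}
\end{cases}
\]
where $p$ runs over primes.

\begin{thm}\label{thm:cycle}
Let $\sigma$ be irreducible of genus $g\ge2$. There are constants $c_0,c_1>0$, depending only on $\sigma$, such that as $n\to\infty$,
\[
\PP_n(T_\lambda\text{ is an $n$-cycle})=c_{\,n\bmod2}\,E(n)+o(1).
\]
\end{thm}

\subsection{The order-reversing permutation}

The direct generalization of Arnold's example is $\sigma(i)=k+1-i$. Here $g=\lfloor k/2\rfloor$, and $\one\in\Omega\QQ^k$ exactly when $k$ is even.

\begin{cor}\label{cor:reversal}
For the reversal of $k\ge4$ blocks,
\[
c_1=\frac{4k}{\theta_k}\cdot\frac{(k-2)!!}{(k-3)!!},\qquad c_0=\frac{k-1}{2}\,c_1,\qquad\text{where }
\theta_k=\begin{cases}\pi^k & k\text{ even},\\ 2\pi^{k-1} & k\text{ odd}.\end{cases}
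\]
\end{cor}

For four blocks the probability of an $n$-cycle is therefore asymptotic to $\frac13\prod(1-p^{-3})$ for odd $n$, and to $\frac12\prod(1-p^{-3})$ for even $n$, the products being over the odd primes dividing $n$. For five blocks it tends to $15/\pi^4$ along odd $n$ and to $30/\pi^4$ along even $n$. In contrast with the case of three blocks, the limit over all $n$ does not exist for any $k\ge4$. Substituting $k=3$ in the formula gives the constant of Pak and Redlich.

\subsection{A profinite formulation}

Each $\fS_{t,Q}$ is periodic. Hence part (1) of Theorem \ref{thm:main} says that $n\mapsto\sum_t\kappa_t\fS_t(n)\nu_t$ extends to a continuous map from $\widehat\ZZ$ to the probability measures on $\cY$. By part (3), the random Young diagram converges in law along every sequence $n\to\infty$ which converges in $\widehat\ZZ$.

\subsection{The method and its sources}

The strategy is taken from the work of David and Shapira \cite{DS} on divergent orbits in the space of lattices, which builds on \cite{ELMV}. They push the rational points of one denominator along a diagonal flow for a logarithmic time. A separation lemma bounds the number of these points in a small ball. This forces the entropy to be maximal, and maximal entropy identifies the distribution.

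Here $\Lambda_n/n$ is the set of rational points and Rauzy induction replaces the flow. The number of cycles depends on the whole orbit of the induction, so a weak limit of orbit measures cannot detect it. We therefore run the argument at a finite scale. We stop the induction when the lengths have size about $X=n^{5/7}$, and prove a separation lemma for the paths which lead there. It shows that the new length vector has collision entropy $k\log X-O(1)$, the largest possible value. The same count shows that its law hardly changes when $n$ is replaced by a number close to $n$ both in ratio and in $\widehat\ZZ$. We may then average over $n$.

Cutting a Euclidean algorithm in two, to obtain a bilinear equation, is a device of Heilbronn \cite{He}. Our separation lemma is a discrete form of Veech's zippered rectangles \cite{Ve}. The averaged statement, Proposition \ref{prop:average}, follows the argument of \cite{DGZZ1,DGZZ2}, to which we add congruence conditions and cycle lengths. Averaged length statistics of this kind for multicurves are due to Liu \cite{Li} and Arana-Herrera \cite{AH}. The use of transvections in Section \ref{sub:cycle} is in the spirit of \cite{AMY,GR}. We do not obtain a rate of convergence.

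\section{Rauzy induction and truncated orbits}\label{sec:rauzy}

A reference for the standard facts recalled in this section is \cite{Yo}. We regard a permutation as a pair $\varpi$ of orderings of the letters $1,\dots,k$. The \emph{top row} $<_{\rm t}$ is the order of the blocks before the exchange, and the \emph{bottom row} $<_{\rm b}$ is their order after it. We write $T_{\varpi,x}$ for the exchange with lengths $x$, and
\[
(\Omega_\varpi x)_\alpha=\sum_{\beta<_{\rm b}\alpha}x_\beta-\sum_{\beta<_{\rm t}\alpha}x_\beta .
\]
The \emph{visit vector} $\mathbf c\in\ZZ_{\ge0}^k$ of a cycle counts its points in each block. For $\xi\in\RR_{>0}^k$, let $Y(\varpi,x;\xi)\in\cY$ be the decreasing list of the numbers $\langle\xi,\mathbf c\rangle/\langle\xi,x\rangle$, one for each cycle of $T_{\varpi,x}$. Put $Y(\varpi,x)=Y(\varpi,x;\one)$, so that $Y(\lambda)=Y(\sigma,\lambda)$.

Two arrows start at each irreducible $\varpi$. For the \emph{top arrow}, the winner is the last letter of the top row and the loser is the last letter of the bottom row. The arrow ends at the pair obtained by moving the loser, within the bottom row, to the place just after the winner. The \emph{bottom arrow} is defined by exchanging the roles of the rows. Arrows preserve irreducibility and genus. The matrix of an arrow is the identity with an additional entry $1$ in position (winner, loser). For a path $\gamma$, let $M_\gamma\in\mathrm{SL}_k(\ZZ)$ be the product of these matrices from left to right, and set
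\[
h_\gamma=M_\gamma^{T}\one,\qquad C_\gamma=M_\gamma\RR_{>0}^k .
\]
The vector $h_\gamma$ is primitive. An arrow adds its winner coordinate to its loser coordinate. We measure cones by the normalized Lebesgue measure on the simplex $|x|=1$, and use the following facts about paths starting at an irreducible $\varpi$.

\begin{itemize}
\item[(R1)] If $\gamma$ ends at $\varpi'$ and $x\in\NN^k$, then $T_{\varpi',x}$ is the first return map of $T_{\varpi,M_\gamma x}$ to the first $|x|$ points. This gives a bijection between their cycles, which multiplies visit vectors by $M_\gamma$. In particular $Y(\varpi,M_\gamma x)=Y(\varpi',x;h_\gamma)$.
\item[(R2)] The cone $C_\gamma$ has measure $1/\prod_\alpha (h_\gamma)_\alpha$. Two cones are disjoint unless one path extends the other. Almost every point lies in the cones of all initial segments of one infinite path, and the closures of these cones shrink to the ray through the point \cite{Ma,Ve}.
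\item[(R3)] (Kerckhoff \cite[Corollary 1.7]{Ke}.) There is $A=A(k)>1$ with the following property. For every $\gamma$, at least a proportion $1/A$ of $C_\gamma$ lies in the cones of extensions $\gamma'$ of $\gamma$ which satisfy $\max h_{\gamma'}\le A\min h_{\gamma'}$ and $\max h_{\gamma'}\le A\max h_\gamma$.
\end{itemize}

We also need an elementary estimate for lattice points.

\begin{itemize}
\item[(L)] Let $\mathcal L$ be a lattice of rank $j$ which contains $j$ independent vectors of length at most $D$. Then $\mathcal L$ has a fundamental domain of diameter $O(D)$. Hence, for $X\ge D$, a translate of $\mathcal L$ has $O(X^j/\covol\mathcal L)$ points in a ball of radius $X$. It has $(1+O(D/X))\vol(B)/\covol\mathcal L$ points in a convex body $B$ of inradius $X$ in its affine span.
\end{itemize}

From now on
\[
R=n^{2/7},\qquad X=n/R .
\]
What matters about this choice is that $R^2=o(X)$ and $X=o(R^3)$. The next lemma tells us where to truncate the induction.

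\begin{lem}\label{lem:truncate}
For every $\eps>0$ there is $K$ such that the following holds for all large $n$. There is a set $\Gamma$ of paths starting at $\sigma$, with $h_\gamma\in[R,KR]^k$ and with disjoint cones, whose cones contain at least a proportion $1-\eps$ of $\Lambda_m$ for every $m\in[n,2n]$.
\end{lem}

\begin{proof}
Put $R_j=A(4A)^jR$. For a Lebesgue random point, let $\gamma_j$ be the shortest initial segment of its path with $\max h\ge R_j$. An arrow at most doubles $\max h$, so $\max h_{\gamma_j}<2R_j$. Consider the event that some initial segment satisfies
\[
R_j\le\max h\le2AR_j,\qquad \max h\le A\min h .
\]
It is determined by $\gamma_{j+1}$, and by (R3) its probability given $\gamma_j$ is at least $1/A$. Choose $J$ with $(1-1/A)^J\le\eps/2$ and put $K=A(4A)^J$. With probability at least $1-\eps/2$ one of these events occurs for some $0\le j<J$, and then some initial segment has $h\in[R,KR]^k$. Let $\Gamma$ consist of the minimal paths with this property.

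Let $\gamma\in\Gamma$ and $h=h_\gamma$. The map $x\mapsto M_\gamma x$ identifies $\{x\in\NN^k\mid\langle h,x\rangle=m\}$ with $\Lambda_m\cap C_\gamma$. Since $h$ is primitive, the integer solutions of $\langle h,x\rangle=m$ form a translate of a lattice of covolume $\|h\|$. This lattice contains the vectors $h_ie_1-h_1e_i$. By (L),
\[
\#(\Lambda_m\cap C_\gamma)=\big(1+O_K(R/X)\big)\frac{m^{k-1}}{(k-1)!\prod_\alpha h_\alpha}.
\]
Summing over $\Gamma$ and using (R2) completes the proof.
\end{proof}

Renormalization changes the weight $\xi$ with which cycles are measured. Usually this has little effect. Set
\[
\osc(\varpi,x)=\sup_{\xi\in\RR^k_{>0}}\|Y(\varpi,x;\xi)-Y(\varpi,x)\|_\infty .
\]

\begin{lem}\label{lem:osc}
For irreducible $\varpi$ and $\eps>0$, the proportion of $x\in\Lambda_m$ with $\osc(\varpi,x)>\eps$ tends to $0$ as $m\to\infty$. In particular these $x$ have density zero in $\NN^k$.
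\end{lem}

\begin{proof}
Call a path $\gamma$ from $\varpi$ thin if $u/|u|\le(1+\eps)v/|v|$, coordinatewise, for all nonzero $u,v\in\overline{C_\gamma}$. By (R2), finitely many thin cones cover as large a part of the simplex as we wish, and hence of $\Lambda_m$ for large $m$. If $x$ lies in a thin cone, then by (R1) the visit vector $\mathbf c$ of each of its cycles lies in the closure of that cone. Hence $\langle\xi,\mathbf c\rangle/\langle\xi,x\rangle$ and $|\mathbf c|/|x|$ differ by a factor of at most $1+\eps$. Both are at most $1$, and sorting does not increase the supremum distance.
\end{proof}

We now define types. Let $\Theta_\varpi$ be the open convex cone of those $\tau\in\RR^k$ whose sums over proper nonempty initial segments are positive for the top row and negative for the bottom row. For $x\in\RR^k_{>0}$ and $\tau\in\Theta_\varpi$, Veech \cite{Ve} constructs a translation surface $S(\varpi,x,\tau)$. It carries a finite set $\Sigma$ containing the singularities, and a marked rightward horizontal ray issuing from $\Sigma$. Its vertical flow is the suspension of the interval exchange with data $(\varpi,x)$, with return times $-\Omega_\varpi\tau\in\RR^k_{>0}$. The numbers $x_\alpha+i\tau_\alpha$ are the periods along a basis of $H_1(S,\Sigma;\ZZ)$. If $\gamma$ goes from $\varpi$ to $\varpi'$, then
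\begin{equation}\label{eq:same}
S(\varpi,M_\gamma x,\tau)=S(\varpi',x,M_\gamma^{-1}\tau).
\end{equation}

Let $\cC$ be the connected component, in the stratum of surfaces with a marked ray, which contains the surfaces $S(\sigma,x,\tau)$. A surface with a marked ray has no automorphisms, so $\cC$ is a manifold. The maps $(x,\tau)\mapsto S(\varpi,x,\tau)$ are local period charts. We call them \emph{Veech charts}; they cover all surfaces without vertical saddle connections.

We give $\cC$ the Lebesgue measure of period coordinates. The set of surfaces of area at most $1$ has finite measure $V$ \cite{Ma,Ve}. A surface is \emph{square-tiled} if its periods lie in $\ZZ+i\ZZ$. By \cite{EO},
\begin{equation}\label{eq:EO}
\#\{S\in\cC\text{ square-tiled}\mid \operatorname{area}(S)\le N\}\sim VN^k .
\end{equation}
(The formula passes to components and finite covers of strata. A marked regular point weights both the count and the volume by the area.)

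Suppose that the real parts of the periods of $S\in\cC$ are integers. Then the vertical saddle connections cut $S$ into cylinders of integer widths $W_1,\dots,W_s$. The \emph{diagram} of $S$ consists of the ribbon graph of these upward oriented saddle connections, the pairing of its boundary components by the cylinders, and the corner in which the marked ray starts. There are finitely many diagrams.

\begin{defn}
The \emph{type} of $S$ is the isomorphism class of its diagram together with the widths. For $x\in\NN^k$, we let $\type(\varpi,x)$ be the type of $S(\varpi,x,\tau)$, and we write $\type(\lambda)=\type(\sigma,\lambda)$.
\end{defn}

Changing $\tau$ does not change the vertical measured foliation, so $\type(\varpi,x)$ is well defined. The cycles of $T_{\varpi,x}$ correspond to the closed vertical strips of width one, and there are $\sum W_i$ of them. By \eqref{eq:same},
\begin{equation}\label{eq:type}
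\type(\varpi,M_\gamma x)=\type(\varpi',x).
\end{equation}

We recall the parametrization of the surfaces of a given type $t$ (see \cite{Zo}). The vector $\ell$ of lengths of the vertical saddle connections ranges over an open convex cone $P_t$ in a rational subspace of dimension $k-s$. The circumferences $L_i(\ell)$ are sums of coordinates of $\ell$, and the $i$-th cylinder has a twist in $\RR/L_i\ZZ$. Every surface of type $t$ arises from exactly $a_t$ choices of these parameters, where $a_t$ is the number of automorphisms of $t$. It is square-tiled exactly when the parameters are integers. In particular, the surfaces of type $t$ form a connected family.

Let $Y(S)=Y_t(\ell)$ be the decreasing list in which $L_i/\sum_jW_jL_j$ appears $W_i$ times. Then
\[
Y(S(\varpi,x,\tau))=Y(\varpi,x;-\Omega_\varpi\tau).
\]
Define $\kappa_t>0$ and the probability measure $\nu_t$ by
\begin{equation}\label{eq:law}
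\kappa_t\,\nu_t(f)=\frac1{a_tV}\int_{\{\ell\in P_t\,\mid\,\sum W_iL_i(\ell)\le1\}}f(Y_t(\ell))\prod_{i=1}^sL_i(\ell)\,d\ell ,
\end{equation}
where $d\ell$ gives covolume one to the integer points of the subspace.

\begin{lem}\label{lem:count}
For continuous $f$, the sum of $f(Y(S))$ over the square-tiled surfaces of type $t$ and area at most $N$ equals $(V\kappa_t\nu_t(f)+o(1))N^k$. Moreover $\sum_t\kappa_t=1$.
\end{lem}

\begin{proof}
Each integer $\ell$ admits $\prod L_i(\ell)$ integer twists, so the first claim is the convergence of a Riemann sum.

For the second, put $W^*=\max W_i$. If the area is at most $N$, then $L_i\le N/W_i$. Hence all coordinates of $\ell$ are at most $N$, and a fixed one of them, lying on the boundary of a widest cylinder, is at most $N/W^*$. This coordinate is not identically zero on $P_t$, so it belongs to a set of $k-s$ coordinates which determine $\ell$. The number of surfaces is therefore at most $N^k/(W^*\prod W_i)$. Since $W^*\ge(\prod W_i)^{1/s}$, the series $\sum_W(W^*\prod W_i)^{-1}$ converges. Dominated convergence and \eqref{eq:EO} give $\sum_t\kappa_t=1$.
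\end{proof}

\begin{rem}\label{rem:genusone}
If $g=1$, then $S(\sigma,\lambda,\tau)$ is a torus, and all its closed vertical strips have the same circumference. Their number $j$ is the index in $\ZZ$ of the group of real parts of absolute periods, which is the greatest common divisor of the entries of $\Omega\lambda$. By Lemma \ref{lem:osc}, $Y(\lambda)$ is within $o(1)$ of $(1/j,\dots,1/j)$ with probability tending to one.
\end{rem}

\section{Proofs of the main results}

\subsection{Few paths share their return times}

The separation estimate says that paths can be encoded by lattice points in such a way that $h_\gamma$ is an affine function of the code. It is proved in Appendix \ref{app:separation}.

\begin{lem}\label{lem:separation}
To each path $\gamma$ from $\sigma$ to $\varpi$ one can attach $\tau\in\ZZ^k$ and $e\in\{0,1\}^k$ such that
\[
h_\gamma=e-\Omega_\varpi\tau,\qquad\|\tau\|_\infty\le2\max h_\gamma ,
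\]
and such that $(\varpi,\tau,e)$ determines $\gamma$.
\end{lem}

Assume from now on that $g\ge2$. Given $\varpi$, choose four linearly independent rows of $\Omega_\varpi$. Let $h\mapsto\bar h\in\ZZ^4$ be the projection to the corresponding coordinates.

\begin{cor}\label{cor:separation}
For every $u\in\ZZ^4$ there are $O_K(R^{k-4})$ paths $\gamma$ from $\sigma$ to $\varpi$ with $\max h_\gamma\le KR$ and $\bar h_\gamma=u$.
\end{cor}

\begin{proof}
For each $e$, the vector $\tau$ lies in a cube of side $O_K(R)$ and in an affine subspace of codimension four.
\end{proof}

\subsection{Entropy of the renormalized points}

The collision entropy of a probability vector $\mu$ is $-\log\sum\mu(x)^2$. In the next lemma $w_m$ has total mass $O(n^{k-1})$ on $\NN^k$, and that mass is carried by $O(X^k)$ points. Part (1) thus says that, when the mass has this order, the collision entropy is maximal up to an additive constant. Part (2) takes the place of the uniqueness of the measure of maximal entropy.

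\begin{lem}\label{lem:entropy}
Fix $K$. Let $\Gamma'$ be any set of paths from $\sigma$ to $\varpi$ with $h_\gamma\in[R,KR]^k$. For $x\in\ZZ^k$ put
\[
w_m(x)=\#\{\gamma\in\Gamma'\mid\langle h_\gamma,x\rangle=m\}.
\]
\begin{enumerate}
\item For all $m$ we have $\sum_{x\in[0,2X]^k}w_m(x)^2\ll_K n^{2k-2}X^{-k}$.
\item For every $\eps>0$ there are $Q,n_0\in\NN$ and $\delta>0$, depending only on $k,K,\eps$, such that
\[
\sum_{x\in[0,2X]^k}\big(w_n(x)-w_m(x)\big)^2\le\eps\, n^{2k-2}X^{-k}
\]
whenever $n_0\le n\le m\le(1+\delta)n$ and $m\equiv n\bmod Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Implied constants depend only on $k$ and $K$. Put
\[
\mathcal M=n^{2k-2}X^{-k}=R^{2k-2}X^{k-2}.
\]
Fix a Lipschitz function $\phi:\RR^k\to[0,1]$ which equals $1$ on $[0,2]^k$ and is supported in $[-1,3]^k$. For $\gamma,\gamma'\in\Gamma'$ write $h=h_\gamma$, $h'=h_{\gamma'}$ and $\Psi(x)=(\langle h,x\rangle,\langle h',x\rangle)$. Set
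\[
N_{\gamma\gamma'}(a,b)=\sum_{x\in\ZZ^k,\ \Psi(x)=(a,b)}\phi(x/X).
\]
Then
\begin{equation}\label{eq:collision}
\sum_x\phi(x/X)\,w_a(x)w_b(x)=\sum_{\gamma,\gamma'}N_{\gamma\gamma'}(a,b).
\end{equation}

\emph{Parallel pairs.} The number of pairs of parallel integer vectors in $[R,KR]^4$ is
\[
\ll\sum_{v\in\ZZ^4,\ 0<\|v\|\ll R}(R/\|v\|)^2\ll R^4 .
\]
By Corollary \ref{cor:separation} there are $O(R^{2k-4})$ pairs of paths for which $\bar h,\bar h'$ are parallel. For these we keep only the equation $\langle h,x\rangle=a$, and (L) gives $N_{\gamma\gamma'}\ll X^{k-1}/R$. Their contribution to \eqref{eq:collision} is $O(\mathcal M X/R^3)=o(\mathcal M)$.

\emph{Independent pairs.} Suppose that $\bar h,\bar h'$ span a plane, and let $\Delta$ be the covolume of the integer points of that plane. Let $D$ and $\bar D$ be the greatest common divisors of the $2\times2$ minors of $(h,h')$ and $(\bar h,\bar h')$. Then $D\mid\bar D$ and $1\le\Delta=\|\bar h\wedge\bar h'\|/\bar D\ll R^2$. The lattice $\mathcal L=\ZZ^k\cap\ker\Psi$ has rank $k-2$, and
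\begin{equation}\label{eq:covol}
\covol\mathcal L=\|h\wedge h'\|/D\ge\Delta .
\end{equation}
By Cramer's rule $\mathcal L$ contains $k-2$ independent vectors whose entries are $2\times2$ minors up to sign, or zero. Their lengths are $O(R^2)=o(X)$. By (L), any fibre of $\Psi$ has $O(X^{k-2}/\Delta)$ integer points in a ball of radius $O(X)$.

By a theorem of Schmidt \cite{Sc}, there are $O(Z^4)$ rational planes in $\RR^4$ whose integer points have covolume at most $2Z$. Consider such a plane with covolume at least $Z$. If it contains two independent integer vectors of length $O(R)$, then by (L) it has $O(R^2/Z)$ integer points in $[R,KR]^4$. Using Corollary \ref{cor:separation} again, we obtain
\[
\sum_{Z\le\Delta<2Z}\frac{X^{k-2}}{\Delta}\ll Z^4\cdot\frac{R^4}{Z^2}\cdot R^{2k-8}\cdot\frac{X^{k-2}}{Z}=\frac{Z}{R^2}\,\mathcal M ,
\]
where the sum is over pairs of paths. Summing over dyadic $Z$ gives, for every $0<\eta<1$,
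\begin{equation}\label{eq:dyadic}
\sum_{\Delta\le\eta R^2}\frac{X^{k-2}}{\Delta}\ll\eta\mathcal M,\qquad
\sum_{\text{all }\Delta}\frac{X^{k-2}}{\Delta}\ll\mathcal M .
\end{equation}
This proves (1).

\emph{Comparison of $n$ and $m$.} Consider a pair with $\Delta>\eta R^2$. By \eqref{eq:covol} we have $\|h\wedge h'\|>\eta R^2$ and $D\ll1/\eta$. Choose $Q$ divisible by all positive integers up to this bound for $D$, and put $\delta=\eta^2$.

The group $\Psi(\ZZ^k)$ has index $D$ in $\ZZ^2$, so it contains $Q\ZZ^2$. Hence for $a,b\in\{n,m\}$ there is $z\in\ZZ^k$ with $\Psi(z)=(a-n,b-n)$. The smaller singular value of $\Psi$ is $\gg\eta R$, so this equation also has a real solution of length $\ll\delta n/(\eta R)=\eta X$. Adjusting $z$ by an element of $\mathcal L$, we may assume that $\|z\|\ll\eta X+R^2$. Translation by $z$ maps the fibre over $(n,n)$ onto the fibre over $(a,b)$. Since $\phi$ is Lipschitz,
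\[
|N_{\gamma\gamma'}(a,b)-N_{\gamma\gamma'}(n,n)|\ll\Big(\eta+\frac{R^2}{X}\Big)\frac{X^{k-2}}{\Delta}.
\]

By \eqref{eq:collision}, the sum in (2) is at most
\[
\sum_{\gamma,\gamma'}\big(N_{\gamma\gamma'}(n,n)-N_{\gamma\gamma'}(n,m)-N_{\gamma\gamma'}(m,n)+N_{\gamma\gamma'}(m,m)\big).
\]
We use the last estimate when $\Delta>\eta R^2$, and bound the four terms separately for all other pairs. By \eqref{eq:dyadic} the total is $\ll(\eta+o(1))\mathcal M$. It remains to take $\eta$ small.
\end{proof}

Call a function $F(t,y)$ of a type and a point of $\cY$ \emph{admissible} if $|F|\le1$ and each $F(t,\cdot)$ is $1$-Lipschitz on each $\cY_j$. We abbreviate $\EE_nF(\type(\lambda),Y(\lambda))$ to $\EE_nF$.

\begin{cor}\label{cor:stable}
For every $\eps>0$ there are $Q,n_0\in\NN$ and $\delta>0$ such that $|\EE_nF-\EE_mF|\le\eps$ for all admissible $F$, whenever $n_0\le n\le m\le(1+\delta)n$ and $m\equiv n\bmod Q$.
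\end{cor}

\begin{proof}
We may assume that $\eps<1$, and it suffices to obtain the bound $O_k(\eps)$. Take $K$ and $\Gamma$ from Lemma \ref{lem:truncate}. Let $w_m^\varpi$ be the function of Lemma \ref{lem:entropy} for the paths in $\Gamma$ which end at $\varpi$.

Let $m\in[n,2n]$. All but a proportion $\eps$ of $\Lambda_m$ can be written uniquely as $M_\gamma x$ with $\gamma\in\Gamma$ and $x\in\NN^k$, and then $x\in[0,2X]^k$. By Lemma \ref{lem:osc}, only $o(X^k)$ of these $x$ have $\osc(\varpi,x)>\eps$. By Lemma \ref{lem:entropy}(1) and the Cauchy--Schwarz inequality, they account for $o(n^{k-1})$ elements of $\Lambda_m$. Hence (R1) and \eqref{eq:type} give, for large $n$,
\[
\EE_mF=\frac1{\#\Lambda_m}\sum_\varpi\sum_{x\in\NN^k}w_m^\varpi(x)\,F\big(\type(\varpi,x),Y(\varpi,x)\big)+O(\eps).
\]
Apply Lemma \ref{lem:entropy}(2) with $\eps^2$ in place of $\eps$, and decrease $\delta$ so that $\delta\le\eps$. The Cauchy--Schwarz inequality gives
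\[
\sum_{x\in\NN^k}|w^\varpi_n(x)-w^\varpi_m(x)|\ll_k\eps n^{k-1}.
\]
Also $\#\Lambda_m/\#\Lambda_n=1+O_k(\eps)$, and there are $O_k(1)$ pairs $\varpi$. The claim follows.
\end{proof}

\subsection{Averages over $n$}

We next show that the vectors of a given type equidistribute in $\RR_{>0}^k\times O_{t,Q}$, independently of their Young diagrams.

\begin{prop}\label{prop:average}
Let $t$ be a type and $Q\in\NN$. Then $O_{t,Q}$ is nonempty. For $r\in O_{t,Q}$, a bounded Jordan measurable set $B\subseteq\RR_{>0}^k$ and a bounded continuous $f$,
\[
\lim_{N\to\infty}\frac1{N^k}\sum_{\substack{\lambda\in\NN^k\cap NB,\ \lambda\equiv r\bmod Q\\ \type(\lambda)=t}}f(Y(\lambda))=\vol(B)\,\frac{\kappa_t\nu_t(f)}{\#O_{t,Q}} .
\]
\end{prop}

\begin{proof}
We may assume that $0\le f\le1$. Consider the finite covering of $\cC$ whose fibre over $S$ is $H^1(S,\Sigma;\ZZ/Q\ZZ)$. A surface of type $t$ has a canonical lift, given by the real parts of its periods. These surfaces form a connected family along which the real parts are locally constant. Hence their lifts lie in a single component $\cC'$ of the covering. Let $d$ be the degree of $\cC'\to\cC$, and define measures on $\cC'$ by
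\[
\mu_N=N^{-2k}\sum_S f(Y(S))\,\delta_{S/N}.
\]
The sum is over the lifted square-tiled surfaces of type $t$. The surface $S/N$ is obtained by dividing all periods by $N$ and keeping the class modulo $Q$.

In any period chart, $\mu_N$ is dominated by the normalized counting measure on $N^{-1}\ZZ^{2k}$. So every subsequence has a further subsequence which converges vaguely to a measure with a density $0\le\Phi\le1$. We claim that $\Phi=\kappa_t\nu_t(f)/d$.

\emph{The density is constant.} On the sheet $r$ above a Veech chart, the point $(x,\tau)/N$ has weight $f(Y(\varpi,x;-\Omega_\varpi\tau))$ if $\type(\varpi,x)=t$ and $x\equiv r$, and weight zero otherwise. By Lemma \ref{lem:osc}, replacing this value by $f(Y(\varpi,x))$ does not change the limit. Thus in Veech charts $\Phi$ does not depend on the imaginary parts of the periods.

Now take any period chart $U+iU'$ with $U,U'$ convex. If $x\in U$ has rationally independent coordinates, then no surface in $x+iU'$ has a vertical saddle connection. So $x+iU'$ is covered by Veech charts. Transition maps respect real and imaginary parts, and countably many small product boxes inside Veech charts suffice for all $x$. By Fubini's theorem, for almost every $x$ the function $\Phi(x+i\,\cdot)$ is locally almost everywhere constant, and so it is almost everywhere constant on $U'$.

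It follows that $\Phi$ is invariant under the horocycle flow $x+i\tau\mapsto x+i(\tau+sx)$. The universal cover of $\mathrm{SL}_2(\RR)$ acts on each set $\{\operatorname{area}\le c\}\subseteq\cC'$ and preserves its finite measure. By the Mautner phenomenon \cite{Mo}, a vector in a unitary representation of this group which is fixed by a unipotent one-parameter subgroup is fixed by the whole group. Hence $\Phi$ is invariant under rotation by a right angle, and so in product charts it does not depend on the real parts either. Therefore $\Phi$ is locally constant, and it is constant because $\cC'$ is connected.

\emph{No mass escapes.} The normalized counting measures of all rescaled square-tiled surfaces converge vaguely to Lebesgue measure on $\cC$. By \eqref{eq:EO}, their masses on $\{\operatorname{area}\le1\}$ converge to its measure, so their restrictions to this set are tight. They dominate the projections of the $\mu_N$, and the covering is finite. Hence the restrictions of the $\mu_N$ are tight as well, and
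\[
\mu_N\{\operatorname{area}\le1\}\to\Phi\cdot d\cdot V .
\]
By Lemma \ref{lem:count} this limit equals $V\kappa_t\nu_t(f)$. This proves the claim, and so the whole sequence $\mu_N$ converges.

Finally, the Veech chart of $\sigma$ has a convex domain. The sheets of $\cC'$ above it are therefore indexed by a set of $d$ residues, which contains $O_{t,Q}$. Reading the convergence of $\mu_N$ on one sheet gives the required formula with $d$ in place of $\#O_{t,Q}$. This holds first for $B$ relatively compact in $\RR^k_{>0}$, and then for all $B$ by approximation. Taking $f=1$ shows that each of the $d$ residues belongs to $O_{t,Q}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $\eps>0$. Let $Q_0$ and $\delta$ be given by Corollary \ref{cor:stable}, and let $Q$ be any multiple of $Q_0$. Put $B=\{x\in\RR^k_{>0}\mid1\le|x|\le1+\delta\}$. For large $n$ and admissible $F$, the number $\EE_nF$ is within $\eps$ of the average of $F$ over
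\[
\{\lambda\in\NN^k\cap nB\mid|\lambda|\equiv n\bmod Q\}.
\]
This set has $(1+o(1))\vol(B)n^k/Q$ elements. By Proposition \ref{prop:average}, the vectors of type $t$ contribute
\[
\kappa_t\,\fS_{t,Q}(n)\,\nu_t(F(t,\cdot))+o(1)
\]
to the average. Since $\sum\kappa_t=1$, the types outside a large finite set have arbitrarily small upper density in $\NN^k\cap nB$. Also $\fS_{t,Q}\le Q$. We may therefore sum over $t$, and obtain
\begin{equation}\label{eq:final1}
\limsup_{n\to\infty}\Big|\EE_nF-\sum_t\kappa_t\fS_{t,Q}(n)\nu_t(F(t,\cdot))\Big|\le\eps .
\end{equation}
For functions of the type alone the argument is uniform in $F$, and it gives
\begin{equation}\label{eq:final2}
\limsup_{n\to\infty}\sum_t\big|\PP_n(\type(\lambda)=t)-\kappa_t\fS_{t,Q}(n)\big|\le\eps .
\end{equation}

Let $Q,Q'$ be two multiples of $Q_0$. The function $\sum_t\kappa_t|\fS_{t,Q}(n)-\fS_{t,Q'}(n)|$ is periodic in $n$, so by \eqref{eq:final2} it is at most $2\eps$ for every $n$. This proves (1). Combining (1) with \eqref{eq:final2} and letting $\eps\to0$ proves (2). In the same way \eqref{eq:final1} proves (3) for bounded Lipschitz $f$.

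By (1) and (2), all but an arbitrarily small part of the mass on both sides of (3) lies in a fixed finite union of the compact sets $\cY_j$, for all large $n$. On such a union a continuous function is a uniform limit of Lipschitz functions, and (3) follows in general. \qed

\subsection{Proofs of Theorem \ref{thm:cycle} and Corollary \ref{cor:reversal}}\label{sub:cycle}

Call $\lambda$ \emph{cyclic} if $T_\lambda$ has only one cycle. This means that its type has one cylinder, of width one. There are finitely many such types. There is at least one, because every component of a stratum contains a one-cylinder surface \cite{KZ}, and marked regular points can be moved onto its saddle connections.

By Proposition \ref{prop:average}, the cyclic vectors congruent to $r$ modulo $Q$ have a density $\rho_Q(r)$, which is the same in all regions $B$. By Theorem \ref{thm:main},
\begin{equation}\label{eq:cyclic}
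\PP_n(\lambda\text{ is cyclic})=\lim_{Q=j!\to\infty}Q\sum_{|r|\equiv n\bmod Q}\rho_Q(r)+o(1).
\end{equation}
Call $r\in(\ZZ/Q\ZZ)^k$ \emph{nondegenerate} if $\Omega r\not\equiv0\bmod p$ for every prime $p\mid Q$. If $p$ divides $\Omega\lambda$, then $T_\lambda$ preserves residue classes modulo $p$ and $\lambda$ is not cyclic. So $\rho_Q$ is supported on nondegenerate residues.

Put $\omega(v,x)=\langle v,\Omega x\rangle$, and define the transvection $U_vx=x+\omega(v,x)v$. We use a theorem of Janssen \cite[Theorem 2.5]{Ja} in the following form. Suppose that an alternating form on $\ZZ^k$, $k\geq2$, has $\omega(e_i,e_j)\in\{0,\pm1\}$, and that the graph joining $i$ and $j$ when $\omega(e_i,e_j)\ne0$ is connected. Then the group generated by the $U_{e_i}$ contains $U_v^2$ for every $v\in\ZZ^k$. (In the language of \cite{Ja}, the orbit of $e_1$ is a vanishing lattice, so the group contains the level two congruence subgroup, to which all $U_v^2$ belong.) In our case the graph is the inversion graph of $\sigma$, which is connected because $\sigma$ is irreducible.

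\begin{lem}\label{lem:transvection}
The function $\rho_Q$ is invariant under every $U_{e_i}$. If $Q$ is even, then $\rho_Q(r)=\rho_Q(r')$ for all nondegenerate $r,r'$ with $r\equiv r'\bmod2$.
\end{lem}

\begin{proof}
The linear form $y=(\Omega\lambda)_i$ is nonzero and does not involve $\lambda_i$. Choose a nonempty open cone in $\RR^k_{>0}$ on which $y$ has constant sign and $0<|y|<\lambda_i$. On this cone the map $\lambda\mapsto\lambda'=\lambda+|y|e_i$ is one of $U_{e_i}^{\pm1}$.

The $i$-th block of $T_{\lambda'}$ is translated by $y$ and overlaps its image in $\lambda_i$ points. Let $J$ be an interval of $|y|$ points in the overlap. It is disjoint from its image, so it contains no cycle. The first return map to the complement of $J$ is order preserving on what remains of the $i$-th block, and agrees with $T_{\lambda'}$ on the other blocks. After closing the gap it becomes $T_\lambda$. Hence $\lambda$ is cyclic if and only if $\lambda'$ is. As $U_{e_i}$ preserves volume and $\ZZ^k$, the first claim follows.

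By Janssen's theorem, $\rho_Q$ is invariant under $x\mapsto x+2s\,\omega(v,x)v$ for all $s\in\ZZ$ and $v\in\ZZ^k$. We show that such maps lead from $r$ to $r'$. Taking $v$ divisible by the other prime power factors of $Q$, we may treat one prime $p$ at a time.

Let $p$ be odd. If $\omega(r',r)$ is a unit, then $v=r'-r$ and a suitable $s$ take $r$ to $r'$. In general we pass through a vector $r''$ for which $\omega(r'',r)$ and $\omega(r'',r')$ are units. It exists because $\mathbb F_p^k$ is not a union of two hyperplanes.

Let $p=2$ and $r'=r+2v$. If $\omega(v,r)$ is odd, then one step suffices. Otherwise choose $u$ with $\omega(u,r)$ odd. Then $\omega(v-u,r+2u)$ is odd too, and we pass through $r+2u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
For $j=0,1$ put $c_j=2\sum_{|r|\equiv j\bmod 2}\rho_2(r)$. Some $r$ has $\rho_2(r)>0$, and then $(\Omega r)_i$ is odd for some $i$. The map $U_{e_i}$ changes the parity of $|r|$ and preserves $\rho_2$. Hence both $c_0$ and $c_1$ are positive.

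By Lemma \ref{lem:transvection} and the Chinese remainder theorem, for even $Q$,
\[
Q\sum_{|r|\equiv n\bmod Q}\rho_Q(r)=c_{\,n\bmod2}\prod_{p\mid Q,\ p>2}\beta_p(n),
\qquad
\beta_p(n)=p\,\frac{\#\{r\in\mathbb F_p^k\setminus\ker\Omega\mid|r|=n\}}{\#(\mathbb F_p^k\setminus\ker\Omega)} .
\]
Higher powers of a prime $p$ contribute no further factor, since on the lifts of a given residue modulo $p$ the sum $|r|$ is uniformly distributed in its class modulo $p$.

Next we describe $\ker\Omega$ over an arbitrary field. Let $s_0,\dots,s_k$ and $s'_0,\dots,s'_k$ be the partial sums of a vector $x$ along the top and bottom rows. This identifies $\ker\Omega$ with the space of solutions of
\[
s_0=s_0'=0,\qquad s_{i-1}=s'_{\sigma(i)-1},\qquad s_i=s'_{\sigma(i)}\qquad(1\le i\le k).
\]
These equations only equate variables to one another or to zero. So the dimension of the kernel does not depend on the field, and neither does the vanishing on it of $s_k=|x|$. Over $\QQ$, this vanishing is equivalent to $\one\in\Omega\QQ^k$.

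If $\one\notin\Omega\QQ^k$, then translation by $\ker\Omega$ shows that $\beta_p(n)=1$. Otherwise
\[
\beta_p(n)=\frac{1-p^{1-2g}}{1-p^{-2g}}\quad\text{for }p\mid n,\qquad
\beta_p(n)=\frac1{1-p^{-2g}}\quad\text{for }p\nmid n .
\]
The theorem follows from \eqref{eq:cyclic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reversal}]
For the reversal, $T_\lambda$ is the product of two involutions: one reverses each block, and the other reverses $\{1,\dots,n\}$. If $\lambda$ is cyclic, then the graph defined by the two involutions is connected, so it is a path or a circuit. On a circuit their product has two orbits. Hence the graph is a path, and the involutions have two fixed points in total. Writing $r=\lambda\bmod2$ and $r_0=|r|$, this says that exactly two of $r_0,r_1,\dots,r_k$ are nonzero.

Modulo $2$, the map $U_{e_i}$ exchanges $r_i$ and $r_0$. So $\rho_2$ is constant on these $\binom{k+1}2$ vectors, and $k$ of them have $r_0=1$. If $\kappa$ is the total density of cyclic vectors, then
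\[
c_1=\frac{4\kappa}{k+1},\qquad c_0=\frac{2(k-1)\kappa}{k+1}.
\]
By \eqref{eq:law}, a one-cylinder type of width $W$ has $W^{-k}$ times the weight of the same diagram with width one. Thus $\zeta(k)\kappa$ is the asymptotic proportion of one-cylinder surfaces among the square-tiled surfaces in $\cC$. Here $\cC$ covers a hyperelliptic component. For these components the proportion is computed in \cite{DGZZ2} from the volume formula of \cite{AEZ}. It equals
\[
\zeta(k)\,\frac{k(k+1)}{\theta_k}\cdot\frac{(k-2)!!}{(k-3)!!},
\]
which gives the stated values.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:separation}}\label{app:separation}

We attach to each path starting at $\sigma$ two vectors $a,b\in(\frac12+\ZZ_{\ge0})^k$ with $a+b=h$. For the empty path, $a=b=\frac12\one$. A top arrow adds the winner coordinate of $h$ to the loser coordinate of $b$. A bottom arrow adds it to the loser coordinate of $a$.

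Let $\varpi$ be the end of the path, and let $u\ne v$ be the last letters of its top and bottom rows. Write $\alpha^+$ and $\alpha_+$ for the successors of a letter $\alpha$ in the top and bottom rows. Define $k-1$ integers by
\[
z_\alpha=h_\alpha-a_{\alpha^+}-b_{\alpha_+}\quad(\alpha\ne u,v),\qquad
z_*=h_u+h_v-a_{v^+}-b_{u_+}.
\]

\begin{lem}\label{lem:defect}
One of these integers equals $1$ and the others vanish.
\end{lem}

\begin{proof}
For the empty path, $z_*=1$ and $z_\alpha=0$. We check that an arrow permutes the $k-1$ values. The definitions are symmetric under exchanging the two rows together with $a$ and $b$, so it is enough to consider a top arrow. It adds $h_u$ to $h_v$ and to $b_v$.

If $u_+=v$, then $\varpi$ does not change, and neither does any of the values. Otherwise let $y\neq u$ be the letter with $y_+=v$. In the new bottom row, $y$ is last, and $v$ stands between $u$ and the old $u_+$. The new values are
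\[
z'_v=(h_v+h_u)-a_{v^+}-b_{u_+}=z_*,\qquad
z'_*=h_u+h_y-a_{y^+}-(b_v+h_u)=z_y ,
\]
and $z'_\alpha=z_\alpha$ for $\alpha\ne u,v,y$.
\end{proof}

\begin{lem}\label{lem:backwards}
The triple $(\varpi,a,b)$ determines the path.
\end{lem}

\begin{proof}
The path is empty exactly when $a+b=\one$. Suppose that it is not empty. If the last arrow is a top arrow, then its winner is $u$ and its loser is $u_+$, so $b_{u_+}>h_u$. If it is a bottom arrow, then likewise $a_{v^+}>h_v$, and Lemma \ref{lem:defect} gives
\[
h_u-b_{u_+}=z_*+a_{v^+}-h_v>0 .
\]
Thus the sign of $h_u-b_{u_+}$ tells us the kind of the last arrow, and hence its winner and loser. We can undo this arrow and continue by induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:separation}]
Put $\tau_\alpha=a_{\alpha^+}-a_\alpha$ for $\alpha\ne u$, and $\tau_u=a_{v^+}-h_v-a_u$. These are integers of absolute value at most $2\max h$. With the convention $z_u=z_*$, the definitions give
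\[
a_{\alpha^+}=a_\alpha+\tau_\alpha\quad(\alpha\ne u),\qquad
b_{\alpha_+}=b_\alpha-\tau_\alpha-z_\alpha\quad(\alpha\ne v).
\]
Arrows do not change the first letter of either row. The first top letter is never the loser of a bottom arrow, so its coordinate in $a$ remains $\frac12$. Similarly, the coordinate in $b$ of the first bottom letter remains $\frac12$. Therefore
\[
a_\alpha=\tfrac12+\sum_{\beta<_{\rm t}\alpha}\tau_\beta,\qquad
b_\alpha=\tfrac12-\sum_{\beta<_{\rm b}\alpha}(\tau_\beta+z_\beta).
\]
Adding these, we obtain $h=e-\Omega_\varpi\tau$ with $e_\alpha=1-\sum_{\beta<_{\rm b}\alpha}z_\beta$. By Lemma \ref{lem:defect}, $e\in\{0,1\}^k$. Finally, $(\varpi,\tau,e)$ determines $a$ and $h$, hence $b$, and hence the path by Lemma \ref{lem:backwards}.
\end{proof}

\end{document}
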